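\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{para}{\par\medskip\refstepcounter{thm}\noindent{\bf\thethm.}\ }{\par\medskip}

\newcommand{\Sw}{{\rm Sw}}
\newcommand{\rsw}{{\rm rsw}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\m}{{\mathfrak m}}

\title{Comparison of two Swan conductors by deformation of a norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kato and Saito proved that the Abbes--Saito conductor of an abelian character of a complete discrete valuation field equals Kato's Swan conductor, and that the refined conductors also agree. We give a short direct proof, by deforming the equations of the extension together with a norm in Milnor $K$-theory.
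\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{para}
Let $K$ be a complete discrete valuation field with prime element $\pi$ and arbitrary residue field $F$. Write $G_K=\Gal(\bar K/K)$ for its absolute Galois group and $\bar F$ for the residue field of $\bar K$. Let $\chi\in H^1(K,\Q/\Z)$ be a character, $L$ the cyclic extension that it cuts out, and $E$ the residue field of $L$. Abbes and Saito \cite{AS} measure the wild ramification of $\chi$ geometrically, and Kato \cite{K89} measures it by symbols. This note gives a new proof of the theorem of Kato and Saito \cite{KS} that the two measures agree.
\end{para}

\begin{para}
The first conductor $\Sw(\chi)$ is the least rational number $t\geq0$ such that $\chi$ kills the logarithmic ramification group $G^s_{K,\log}$ for every $s>t$.

The second conductor $\Sw^{\ab}(\chi)$ is the least integer $n\geq 0$ such that, for every extension $K'/K$ of complete discrete valuation fields, the cup product $\{\chi,1+\m_K^n\m_{K'}\}$ vanishes in the Brauer group of $K'$.
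\end{para}

\begin{thm}[{\cite[Theorem 1.3]{KS}}]\label{thA}
For every $K$ and $\chi$, one has $\Sw(\chi)=\Sw^{\ab}(\chi)$.
\end{thm}

\begin{para}\label{sign}
Suppose that the common value $r$ is positive. Each theory then has a refined conductor, $\rsw(\chi)$ \cite{S09,S12} and $\rsw^{\ab}(\chi)$ \cite{K89}, in
$$\m_K^{-r}/\m_K^{-r+1}\otimes_F\Omega^1_F(\log)\otimes_F\bar F,
\qquad \Omega^1_F(\log)=\Omega^1_F\oplus F\,d\log\pi .$$
They are described in \ref{defrsw} and \ref{kato} respectively. Each involves a choice of sign. We normalize both so that, in characteristic $p$, the character of $y^p-y=a$ has refined conductor $da$ when $a$ has a pole of order prime to $p$. This is the sign in the explicit formulas \cite[Propositions 4.11 and 5.2]{KS}.
\end{para}

\begin{thm}[{\cite[Theorem 1.5]{KS}}]\label{thB}
If $r>0$, then $\rsw(\chi)=\rsw^{\ab}(\chi)$.
\end{thm}

\begin{para}
The earlier proofs are as follows.
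\begin{enumerate}
\item[(i)] For perfect $F$, Theorem \ref{thA} belongs to classical ramification theory.
\item[(ii)] For $K$ of characteristic $p$, it is due to Abbes and Saito \cite{AS3}, who compute with Witt vectors. Saito \cite{S20} reproves the non-logarithmic version in this case by passing to a perfect residue field.
\item[(iii)] In general, Kato and Saito \cite{KS} first prove a refinement of Epp's theorem \cite{Ep}. They use it to reach the case where both $e(L/K)=1$ and $[F:F^p]=p$. There they compute the geometric refined conductor (see also \cite{Hu}) and match it with Kato's explicit formula \cite[Theorem (3.6)]{K87}.
\end{enumerate}
\end{para}

\begin{para}
We do not reduce to a known case, and we do not compute either conductor. One explicit base change gives $e(L/K)=1$. Let $r$ be the larger of the two conductors, and perturb the equations of $\cO_L$ by multiples of $\pi^r$. The perturbed extension splits $\chi+\psi$, where $\psi$ is an unramified character given by the covering of Abbes and Saito. A norm $\xi_0$ from $L$ in Milnor $K$-theory moves to a norm $\xi_1$ from the perturbed extension. Thus $\{\chi,\xi_0\}=\{\chi+\psi,\xi_1\}=0$, and
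$$\{\psi,\xi_1\}=-\{\chi,\xi_1-\xi_0\}.$$
The right side is given by the identity that defines $\rsw^{\ab}(\chi)$, and the left side determines $\psi$. Both theorems follow. Section \ref{s2} constructs the moving norm, Section \ref{s3} shows that symbols determine $\psi$, Section \ref{s4} constructs $\psi$, and Section \ref{s5} makes the comparison.

The argument is the same in equal and mixed characteristic. It needs neither Epp's theorem nor the formula of \cite{K87}. From the two ramification theories, the proof of Theorem \ref{thA} takes only the foundational facts stated in \ref{symb}, \ref{kato} and \ref{AS}, each of which concerns one theory alone. In particular, it uses neither the existence of $\rsw(\chi)$ nor a reduction to finitely generated residue fields.

Several ingredients have precedents. That a deformation twists $\chi$ by an unramified character is an idea of Saito \cite[\S\S2--3]{S12}. Lemma \ref{BT} adapts an argument of Bass and Tate \cite[Chapter I, \S5]{BT} to local rings by general position, in the spirit of \cite{Ke}. The degree argument in Proposition \ref{detect} is of the same kind as in \cite[Lemma 3.8]{K89} and \cite[Lemma 1.11]{Oo}. The base change in \ref{red} is standard; compare \cite[Proposition 3.2]{KS} and the introduction of \cite{S20}.
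\end{para}

\section{On a lemma of Bass and Tate}\label{s2}

We write $K^M_n(k)$ for the Milnor $K$-groups of a field $k$. Their norm maps are transitive and satisfy the projection formula \cite{BT,K80}. A property holds for \emph{large} finite subsets of a set if it holds for all finite subsets containing some fixed finite subset.

\begin{prop}\label{norm}
Let $A$ be a henselian local ring whose residue field $F$ is separably closed of characteristic $p$. Let $A=A_0\subset\dots\subset A_d=B$, where $d\geq1$ and $A_i=A_{i-1}[X]/(f_i)$ with $f_i$ monic of degree $p$. Assume that $E=B\otimes_AF$ is a field. Let $\cB$ be a $p$-basis of $F$. Then for large finite subsets $\{b_1,\dots,b_n\}\subset\cB$ there is $\xi\in(A^\times)^{\otimes n}$ with the following properties.
\begin{enumerate}
\item[\rm(i)] The image of $\xi$ in $K_n^M(F)$ is the symbol $\{b_1,\dots,b_n\}$.
\item[\rm(ii)] If $A\to k$ is a homomorphism to a field and $B\otimes_Ak$ is a field, the image of $\xi$ in $K^M_n(k)$ is a norm from $K^M_n(B\otimes_Ak)$.
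\end{enumerate}
\end{prop}

We first treat one step of the tower.

\begin{lem}\label{BT}
Suppose $d=1$, and let $\eta\in(B^\times)^{\otimes n}$ with $n\geq1$. There is $\xi\in(A^\times)^{\otimes n}$ such that, for every $A\to k$ as in {\rm(ii)}, the image of $\xi$ is the norm of the image of $\eta$.
\end{lem}

\begin{proof}
Let $x\in B$ be the class of $X$. The ring $B$ is local and $\bar x\notin F$, so $x-a$ is a unit for every $a\in A$.

We claim that, for any finite set $S\subset F$, the group $B^\times$ is generated by $A^\times$ and the $x-a$ with $\bar a\notin S$. Let $U\subset E$ be the set of elements $g(\bar x)$, where $g\in F[X]$ is separable of degree $p-1$ with no root in $S$. It is a non-empty Zariski open subset of $E\cong F^p$, and $F$ is infinite. So for $u\in B^\times$ there is $w\in B^\times$ with $\bar w\in U$ and $\bar u\bar w\in U$. Write $w$ and $uw$ as polynomials in $x$ of degree $p-1$ over $A$. By Hensel's lemma, each is a unit of $A$ times a product of factors $x-a$ with $\bar a\notin S$. This proves the claim.

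Call two tensors over $B^\times$ equivalent if they have the same image in $K^M_*(k')$ for every homomorphism from $B$ to a field $k'$. If $a,a'\in A$ and $e=a'-a$ is a unit, then $(x-a)/e+(x-a')/(-e)=1$. The Steinberg relation gives
$$\{x-a,x-a'\}=\{x-a,-e\}-\{x-a',e\}.$$
Given $u,v\in B^\times$, factor $u$ by the claim, and then factor $v$ avoiding the residues $\bar a$ used for $u$. The displayed relation and anticommutativity show that $u\otimes v$ is equivalent to an element of $B^\times\otimes A^\times$. Applying this to adjacent factors from right to left, we find $\eta'\in B^\times\otimes(A^\times)^{\otimes(n-1)}$ equivalent to $\eta$. By the projection formula, $\xi=(N_{B/A}\otimes1)(\eta')$ has the required property.
\end{proof}

\begin{para}
We deduce Proposition \ref{norm}. As $E/F$ is finite and purely inseparable, it is contained in $E'=F(b_1^{1/q},\dots,b_n^{1/q})$ for some power $q$ of $p$ and for large subsets $\{b_1,\dots,b_n\}$. Adjoining the roots one at a time, the projection formula gives
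$$N_{E'/F}\{b_1^{1/q},\dots,b_n^{1/q}\}=\{b_1,\dots,b_n\}.$$
Lift $N_{E'/E}\{b_1^{1/q},\dots,b_n^{1/q}\}\in K_n^M(E)$ to $\eta\in(B^\times)^{\otimes n}$. Each $A_i$ is henselian local with separably closed residue field, and each $A_i\otimes_Ak$ is a subfield of $B\otimes_Ak$. So we may apply Lemma \ref{BT} down the tower. We obtain $\xi$ whose image is the norm of the image of $\eta$ for every $k$ as in (ii). This gives (ii), and the case $k=F$ gives (i). \qed
\end{para}

\section{Review and complements on symbols}\label{s3}

\begin{para}\label{symb}
For a field $k$, let $H^{n+1}(k)=H^{n+1}(k,\Q/\Z(n))$, with the $p$-part in characteristic $p$ defined by logarithmic de Rham--Witt forms \cite[\S1]{K89}. The sum of these groups is a right $K^M_*(k)$-module, with product written $\{\ ,\ \}$, and $H^2(k)$ is the Brauer group. We use three standard facts; see \cite[\S3]{K80}, \cite{K82}, \cite[\S1]{K89}, and also the account in \cite[\S2]{BN}.
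\begin{enumerate}
\item[(a)] If $\varphi\in H^1(k)$ vanishes on a finite separable extension $M$, then $\{\varphi,N_{M/k}\eta\}=0$ for $\eta\in K^M_n(M)$. Indeed, this class is the corestriction of $\{\varphi_M,\eta\}$.
\item[(b)] Let $k$ have characteristic $p$, and let $\theta(h)\in H^1(k)$ be the character of $y^p-y=h$. There is a homomorphism $\Omega^n_k\to H^{n+1}(k)$, $\omega\mapsto[\omega]$, with
$$[h\,d\log u_1\wedge\dots\wedge d\log u_n]=\{\theta(h),u_1,\dots,u_n\}.$$
Its kernel consists of the forms $\zeta-C\zeta$, where $\zeta$ is closed and $C$ is the Cartier operator. In particular, it kills exact forms.
\item[(c)] For a complete discrete valuation field $K$ with residue field $F$, identify $H^1(F)$ with the unramified characters of $K$. There is an \emph{injective} homomorphism $\lambda\colon H^{n+1}(F)\to H^{n+1}(K)$ with $\lambda\{\varphi,\bar u_1,\dots,\bar u_n\}=\{\varphi,u_1,\dots,u_n\}$ for $\varphi\in H^1(F)$ and $u_i\in\cO_K^\times$.
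\end{enumerate}
\end{para}

\begin{para}\label{kato}
Kato defines his refined conductor as follows \cite[Theorem 5.1, Corollary 5.2, Proposition 6.3]{K89}. Let $F$ have characteristic $p$ and let $r\geq\max(1,\Sw^{\ab}(\chi))$ be an integer. There is a unique pair $(\alpha,\beta)\in\Omega^1_F\oplus F$ such that
\begin{equation}\label{eqK}
-\{\chi,1+\pi^rw\}=\lambda[\bar w\alpha]+\{\theta(\bar w\beta),\pi\}
\end{equation}
for every extension $K'/K$ of complete discrete valuation fields of ramification index one and every $w\in\cO_{K'}$. (The minus sign, absent from \cite{K89}, implements the normalization in \ref{sign}.) The pair is already determined by the case where $w$ is an indeterminate, with the Gauss valuation. The element
$$\omega_r(\chi)=\pi^{-r}(\alpha+\beta\,d\log\pi)$$
is non-zero if and only if $r=\Sw^{\ab}(\chi)$, and in that case it is $\rsw^{\ab}(\chi)$.

If $K'/K$ has ramification index $e$, then $\Sw^{\ab}(\chi_{K'})\leq e\,\Sw^{\ab}(\chi)$ by definition. Restricting (\ref{eqK}) for an indeterminate $w$ shows that $\omega_{er}(\chi_{K'})$ is the image of $\omega_r(\chi)$.
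\end{para}

The next proposition says that a character of an affine space is detected by constant symbols. Write $T=(T_1,\dots,T_N)$ and $H^1(F[T])=H^1(\A^N_F,\Q/\Z)$.

\begin{prop}\label{detect}
Let $F$ be separably closed of characteristic $p$, and let $\varphi\in H^1(F[T])$ have $p$-power order. Suppose that, for every $p$-basis $\cB$ of $F$ and for large finite subsets $\{b_1,\dots,b_n\}\subset\cB$, one has $\{\varphi,b_1,\dots,b_n\}=0$ in $H^{n+1}(F(T))$. Then $\varphi=0$.
\end{prop}

\begin{proof}
Suppose $\varphi\neq0$. Passing to a multiple, we may assume that $\varphi$ has order $p$, so that $\varphi=\theta(g)$ with $g\in F[T]$. Since $\theta(F)=0$ and $\theta(h^p)=\theta(h)$, we may take
$$g=\sum_{\nu\in\N^N\smallsetminus p\N^N}a_\nu T^{q\nu}$$
for a single power $q$ of $p$.

Given $\cB$, each $a\in F$ has a unique expansion $a=\sum_\mu s_\mu^q\,b^\mu$, where $s_\mu\in F$ and $b^\mu$ runs over the monomials in $\cB$ with all exponents less than $q$. Put $\rho(a)=s_0$. Fix a non-zero coefficient $a$ of $g$. We choose $\cB$ so that $\rho(a)\neq0$. If $a\in F^q$, any $\cB$ will do. Otherwise $a=(1+b)^{q'}=1+b^{q'}$ with $b\notin F^p$ and $q'<q$ a power of $p$, and we take $\cB$ containing $b$.

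Let $\{b_1,\dots,b_n\}$ be large enough for the hypothesis to apply and to contain all elements occurring in the expansions of the $a_\nu$. Put $\tau=d\log b_1\wedge\dots\wedge d\log b_n$. If $b^\mu\neq1$ is a monomial in $b_1,\dots,b_n$ with exponents less than $q$, then $[h^qb^\mu\tau]=0$ for all $h\in F(T)$. Indeed, extracting $p$-th roots of $h^qb^\mu$ does not change the class, so we may assume that some $\mu_i$ is prime to $p$ while $p$ still divides $q$. The form is then exact, being $\pm\mu_i^{-1}d\bigl(h^qb^\mu\bigwedge_{j\neq i}d\log b_j\bigr)$. Hence
$$0=[g\tau]=[g_0\tau],\qquad\text{where } g_0=\sum_\nu\rho(a_\nu)T^\nu\neq0 .$$
By \ref{symb}(b), $g_0\tau=\zeta-C\zeta$ for a closed form $\zeta$.

Define the degree of a form on $F(T)$ to be the largest total degree in $T$ of its coefficients, in the basis of wedge products of the $d\log b$ ($b\in\cB$) and the $d\log T_j$. The operator $d$ does not increase degrees, and $\deg C\zeta\leq(\deg\zeta)/p$. For the latter, clear denominators using $C(h^p\zeta)=hC\zeta$; then $C$ sends a term in $T^{p\nu}$ to a term in $T^\nu$ and kills the other terms.

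Since $\deg g_0\geq1$, it follows that $\deg\zeta=\deg g_0>\deg C\zeta$. So $d(g_0\tau)=-dC\zeta$ has degree less than $\deg g_0$. But the coefficient of $d\log T_j\wedge\tau$ in $d(g_0\tau)$ is $\sum_\nu\nu_j\rho(a_\nu)T^\nu$. As no $\nu$ lies in $p\N^N$, this has degree $\deg g_0$ for some $j$, a contradiction.
\end{proof}

\section{Review and complements on the covering of Abbes and Saito}\label{s4}

\begin{para}\label{AS}
We use the following basic properties of $\Sw$, from \cite[\S\S3, 7, 9]{AS} and \cite{AS2}. They are recalled in the language of schemes in \cite[4.1--4.5]{KS}.
\begin{enumerate}
\item[(a)] $\Sw(\chi)=0$ if and only if $\chi$ is tame. The conductor is unchanged by unramified extensions and their completions. If $K_m$ is the fraction field of the completed local ring of $\cO_K[u^{\pm1},t]/(ut^m-\pi)$ at $(t)$, then $\Sw(\chi_{K_m})=m\,\Sw(\chi)$.
\item[(b)] Suppose $e(L/K)=1$, so that the logarithmic and non-logarithmic conductors are the same. Let $Q\to P=\Spec\cO_K[Y_1,\dots,Y_N]$ be finite and flat, with $Q$ smooth over $\cO_K$, and with fiber $\Spec\cO_L$ over a point $c\in\cO_K^N$. Let $r\geq\max(1,\Sw(\chi))$ be an integer, and put $Y=c+\pi^rT$. Let $Q^{(r)}$ be the normalization of $\Spec\cO_{\bar K}[T]$ in $Q_{\bar K}$. Then $Q^{(r)}$ is finite \'etale over a neighborhood of the closed fiber $\A^N_{\bar F}$. The induced covering $V\to\A^N_{\bar F}$ is split if and only if $r>\Sw(\chi)$.
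\end{enumerate}
\end{para}

The following lemma is a form of \cite[Corollary 2.3]{S12}.

\begin{lem}\label{twist}
In {\rm\ref{AS}(b)}, assume that $F$ is separably closed. Then $V$ is a torsor under $G=\Gal(L/K)$. Let $\psi\in H^1(\bar F[T])=H^1(F[T])$ be the image of its class under $\chi$.
\begin{enumerate}
\item[\rm1.] $\psi=0$ if and only if $r>\Sw(\chi)$.
\item[\rm2.] Let $K'/K$ be an extension of complete discrete valuation fields with residue field $F'$, let $z\in\cO_{K'}^N$, and let $\psi_z\in H^1(F')$ be the pull-back of $\psi$ by $\bar z$. The fiber of $Q$ over $c+\pi^rz\in P(K')$ is \'etale over $K'$, and $\chi_{K'}+\psi_z$ vanishes on it.
\end{enumerate}
\end{lem}

\begin{proof}
The pull-back of $Q^{(r)}$ to $\cO_{\bar K'}$ by $T\mapsto z$ is finite \'etale, hence split. So the fiber $Q_{c+\pi^rz}$ is \'etale over $K'$, and reduction is a bijection
\begin{equation}\label{eqsp}
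Q_{c+\pi^rz}(\bar K')\longrightarrow V_{\bar z}(\bar F').
\end{equation}
The group $G_K$ acts on $Q^{(r)}$ through $\bar K$. It acts trivially on $\bar F$, so it acts on $V$ by automorphisms over $\A^N_{\bar F}$. For $K'=K$ and $z=0$, the bijection (\ref{eqsp}) identifies $V_0$ with the $G_K$-set $\Hom_K(L,\bar K)$. An automorphism of a finite \'etale covering of a connected scheme is determined by its effect on one fiber. Hence the action factors through $G$ and makes $V$ a $G$-torsor. Since $\chi$ is faithful on $G$, assertion 1 follows from \ref{AS}(b).

Under (\ref{eqsp}), an element $\sigma\in G_{K'}$ acts by the composite of two maps: the automorphism of $V$ given by its image in $G$, and its action on the coordinates in $\bar F'$. The second is the monodromy of the torsor $V_{\bar z}$. Thus $\sigma$ acts by the element of $G$ on which $\chi$ takes the value $\chi(\sigma)+\psi_z(\sigma)$. If $\sigma$ fixes a point, this value is zero. This is assertion 2.
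\end{proof}

\begin{para}\label{univ}
We now choose $Q\to P$. Assume that $L\neq K$, that $e(L/K)=1$, and that $E/F$ is purely inseparable of characteristic $p$. There is a tower $K=L_0\subset\dots\subset L_d=L$ with steps of degree $p$. If $x_i\in\cO_{L_i}$ lifts a generator of the residue extension of $L_i/L_{i-1}$, then $\cO_{L_i}=\cO_{L_{i-1}}[x_i]$. So $\cO_L$ is defined over $\cO_K$ by equations
\begin{equation}\label{eqtri}
X_i^p=\sum_{0\leq\mu_1,\dots,\mu_i<p}c_{i,\mu}X_1^{\mu_1}\cdots X_i^{\mu_i}\qquad(1\leq i\leq d).
\end{equation}
List the coefficients as $c=(c_1,\dots,c_N)$. Replacing them by independent variables $Y_1,\dots,Y_N$ defines a finite flat scheme $Q$ over $P$, with fiber $\Spec\cO_L$ at $c$. Each equation can be solved for its constant term, so $Q$ is an affine space over $\cO_K$. Thus \ref{AS}(b) applies.
\end{para}

\section{Comparison of the conductors and of the refined conductors}\label{s5}

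\begin{prop}\label{main}
In the situation of {\rm\ref{univ}}, assume that $F$ is separably closed. Let $r$ be an integer with $r\geq\max(1,\Sw(\chi),\Sw^{\ab}(\chi))$, and assume that $\omega_r(\chi)=\pi^{-r}\alpha$ with $\alpha\in\Omega^1_F$. Let $\psi$ be as in Lemma {\rm\ref{twist}}.
\begin{enumerate}
\item[\rm1.] If $\alpha=0$, then $\psi=0$.
\item[\rm2.] For every derivation $\partial\colon F\to F$, the pull-back of $\psi$ by $T_j\mapsto(\partial\bar c_j)T_1$ is $\theta(\langle\alpha,\partial\rangle T_1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Extend $c_1,\dots,c_N$ to a family $(c_j)_{j\in J}$ in $\cO_K$ whose residues exhaust $F$. Let $A$ be the henselization of $\Z[Y_j;\,j\in J]$ at the kernel of $Y_j\mapsto\bar c_j$; its residue field is $F$. Let $B$ be the $A$-algebra defined by (\ref{eqtri}) with $Y_j$ in place of $c_j$. Then $B\otimes_AF=E$, so Proposition \ref{norm} applies. Fix any $p$-basis of $F$ and a large finite subset $\{b_1,\dots,b_n\}$, and take $\xi\in(A^\times)^{\otimes n}$ as in that proposition.

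Let $K'$ be the completion of $K(T)$ for the Gauss valuation, with residue field $F(T)$. Given elements $z_j\in\cO_K[T]$ for $j\in J$, define local homomorphisms $\iota_0,\iota_1\colon A\to\cO_{K'}$ by
$$\iota_0(Y_j)=c_j,\qquad\iota_1(Y_j)=c_j+\pi^rz_j .$$
By the universal property of the henselization, they exist and agree modulo $\pi^r$. The residue of $(\iota_1-\iota_0)/\pi^r$ is the unique derivation $D\colon A\to F(T)$ with $DY_j=\bar z_j$. Let $\xi_0,\xi_1\in K^M_n(K')$ be the two images of $\xi$, and let $\psi_z\in H^1(F[T])$ be the pull-back of $\psi$ by $(\bar z_1,\dots,\bar z_N)$.

For $s=0,1$, the finite flat $\cO_{K'}$-algebra $B\otimes_{A,\iota_s}\cO_{K'}$ reduces modulo $\pi$ to the field $E(T)$. So it is a discrete valuation ring, and $M_s=B\otimes_{A,\iota_s}K'$ is a field. By Proposition \ref{norm}(ii), $\xi_s$ is a norm from $M_s$. By Lemma \ref{twist}, both fields are separable over $K'$, the character $\chi$ vanishes on $M_0$, and $\chi+\psi_z$ vanishes on $M_1$. Hence $\{\chi,\xi_0\}=\{\chi+\psi_z,\xi_1\}=0$ by \ref{symb}(a). With Proposition \ref{norm}(i), this gives
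\begin{equation}\label{eqdiff}
\lambda\{\psi_z,b_1,\dots,b_n\}=\{\psi_z,\xi_1\}=-\{\chi,\xi_1-\xi_0\}.
\end{equation}

A term $u_1\otimes\dots\otimes u_n$ of $\xi$ contributes to $\xi_1-\xi_0$ the telescoping sum
$$\sum_{i=1}^n(-1)^{i-1}\Bigl\{\frac{\iota_1u_i}{\iota_0u_i},\ \iota_1u_1,\dots,\iota_1u_{i-1},\ \iota_0u_{i+1},\dots,\iota_0u_n\Bigr\}.$$
Here $\iota_1u_i/\iota_0u_i=1+\pi^rw_i$ with $\bar w_i=Du_i/\bar u_i$. So (\ref{eqK}) evaluates the right side of (\ref{eqdiff}). Since $\lambda$ is injective, we obtain
\begin{equation}\label{eqmain}
\{\psi_z,b_1,\dots,b_n\}=[\alpha\wedge\delta(\xi)]\quad\text{in }H^{n+1}(F(T)),
\end{equation}
where $\delta$ is the homomorphism given by
$$\delta(u_1\otimes\dots\otimes u_n)=\sum_{i=1}^n(-1)^{i-1}\frac{Du_i}{\bar u_i}\bigwedge_{l\neq i}d\log\bar u_l .$$

1. Take $z_j=T_j$ for $j=1,\dots,N$ and $z_j=0$ otherwise, so that $\psi_z=\psi$. If $\alpha=0$, then (\ref{eqmain}) and Proposition \ref{detect} give $\psi=0$.

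2. Take $z_j$ lifting $(\partial\bar c_j)T_1$ for all $j\in J$. Then $Du=T_1\partial\bar u$ for all $u\in A$. By Proposition \ref{norm}(i), $\delta(\xi)=T_1\,i_\partial\tau$, where $\tau=d\log b_1\wedge\dots\wedge d\log b_n$ and $i_\partial$ is contraction with $\partial$. For large subsets we have $\alpha\wedge\tau=0$, and contracting this identity gives $\alpha\wedge i_\partial\tau=\langle\alpha,\partial\rangle\tau$. Thus (\ref{eqmain}) reads
$$\{\psi_z-\theta(\langle\alpha,\partial\rangle T_1),\,b_1,\dots,b_n\}=0,$$
and Proposition \ref{detect} gives the assertion.
\end{proof}

\begin{para}\label{red}
\emph{Proof of Theorem \ref{thA}.}
If $\chi$ is tame, both conductors are zero, because principal units are norms from a tame extension. So let $\chi$ be wild, and let $p$ be the characteristic of $F$. Put $e=e(L/K)$, and choose a positive multiple $m$ of $pe$ such that $m\,\Sw(\chi)$ is an integer.

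We have $e(LK_m/K_m)=1$. Indeed, write $\pi=w\pi_L^e$ with $\pi_L$ a prime element of $L$, and form the extension $L'$ of $L$ as in \ref{AS}(a) from the equation $\pi_L=u't^{m/e}$. Then $u\mapsto wu'^e$ embeds $K_m$ in $L'$, and $t$ is a prime element of both fields.

Let $K^\sharp$ be the maximal unramified extension of $K_m$ in $LK_m$. Its residue field $F^\sharp$ is finite separable over $F(u)$. As $p$ divides $m$, the form $d\log\pi$ maps to $d\log u$. Hence
\begin{equation}\label{eqinj}
\Omega^1_F(\log)\otimes_FF^\sharp\ \xrightarrow{\ \sim\ }\ \Omega^1_{F^\sharp}\subset\Omega^1_{F^\sharp}(\log).
\end{equation}
By \ref{kato} and \ref{AS}(a), replacing $K$ by $K^\sharp$ multiplies both conductors by $m$. After this replacement we are in the situation of \ref{univ}, the number $r=\max(\Sw(\chi),\Sw^{\ab}(\chi))$ is a positive integer, and $\omega_r(\chi)=\pi^{-r}\alpha$ with $\alpha\in\Omega^1_F$. These conditions and both conductors are preserved when we pass to the completed maximal unramified extension. So Proposition \ref{main} applies.

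If $\alpha=0$, then $\psi=0$ by part 1. If $\alpha\neq0$, choose $\partial$ with $\langle\alpha,\partial\rangle=1$; since $\theta(T_1)\neq0$, part 2 gives $\psi\neq0$. Therefore
$$r=\Sw^{\ab}(\chi)\iff\alpha\neq0\iff\psi\neq0\iff r=\Sw(\chi).$$
One of the two conductors equals $r$, so both do. \qed
\end{para}

\begin{para}\label{defrsw}
For Theorem \ref{thB}, it remains to match $\psi$ with the definition of $\rsw(\chi)$. We recall that definition from \cite[\S1]{S12} and \cite[\S1]{S09}; see also \cite[4.9]{KS}. Suppose first that $F$ is finitely generated over a perfect field $k$ and that $r=\Sw(\chi)>0$, an integer by Theorem \ref{thA}. Put $W=W(k)$ if $K$ has characteristic $0$, and $W=k$ otherwise.

One chooses a smooth $W$-scheme $P_0$, a smooth divisor $D_0$, and a map $\Spec\cO_K\to P_0$ that pulls $D_0$ back to $\Spec F$ and identifies $F$ with the function field of $D_0\otimes_Wk$. One chooses similar data $(Q_0,E_0)$ for $L$, with a finite flat map $Q_0\to P_0$ under which $\Spec\cO_K$ pulls back to $\Spec\cO_L$ and $D_0$ to $e(L/K)E_0$. Let $P_0^{(r)}$ be the dilatation of the logarithmic product of $P_0$ and $\Spec\cO_K$ over $W$ along its canonical section modulo $\pi^r$. It is smooth over $\cO_K$. Its closed fiber is the vector space $\Theta$ dual to $\Omega^1_F(\log)$: if a function $\tilde a$ on $P_0$ has image $a\in\cO_K$, then $(\tilde a\otimes1-1\otimes a)/\pi^r$ restricts to the linear form $d\bar a$ on $\Theta$.

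The normalized pull-back of $Q_0$ to $P_0^{(r)}\otimes\cO_{\bar K}$ induces a $G_K$-equivariant finite \'etale covering of $\Theta_{\bar F}$, independent of the choices \cite[Lemma 5.10]{AS2}. Its monodromy, composed with $\chi$, is $\theta(\gamma)$ for a unique linear form $\gamma\in\Omega^1_F(\log)\otimes_F\bar F$ (\cite[Theorem 2]{S12}, \cite[Theorem 1.24]{S09}). By definition, $\rsw(\chi)=\pi^{-r}\gamma$. The construction commutes with log smooth extensions of $K$, such as $K_m$ and finite unramified extensions (\cite[Lemma 1.22]{S09}, \cite[\S4]{S12}).

For general $F$, the refined conductor is obtained by passage to the limit: $\rsw(\chi)$ is the image of $\rsw(\chi_0)$, where $\chi_0$ is a descent of $\chi$, with the same conductor, to a complete subfield $K_0\ni\pi$ whose residue field is finitely generated over a perfect field.
\end{para}

\begin{para}
\emph{Proof of Theorem \ref{thB}.}
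Since $\omega_r$ commutes with extensions of $K$, we may assume that $F$ is finitely generated over a perfect field $k$. By (\ref{eqinj}), we may then replace $K$ by $K^\sharp$. So we are in the situation of \ref{univ}, with $\rsw^{\ab}(\chi)=\pi^{-r}\alpha$ and $\alpha\in\Omega^1_F$. We must show that $\gamma=\alpha$.

Choose $(P_0,D_0)$, and let $y\in P_0$ be the image of the closed point. The henselian local ring of $P_0$ at $y$ maps onto a henselian discrete valuation ring $R\subset\cO_K$ with completion $\cO_K$. The extension $L$ descends to the fraction field of $R$, so we may choose the equations (\ref{eqtri}) with coefficients in $R$. After replacing $P_0$ by an \'etale neighborhood of $y$, lift the $c_j$ to functions $\tilde c_j$ on $P_0$.

Define $Q_0\to P_0$ by (\ref{eqtri}) with coefficients $\tilde c_j$, and let $E_0$ be the pull-back of $D_0$. This map is finite flat and its fiber at $y$ is the field $E$. Hence $Q_0\otimes_Wk$ and $E_0\otimes_Wk$ are regular above $y$. As $k$ is perfect, $Q_0$ and $E_0$ are smooth over $W$ after shrinking $P_0$. We may therefore use them in \ref{defrsw}.

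The functions $(\tilde c_j\otimes1-1\otimes c_j)/\pi^r$ define a map $P_0^{(r)}\to\Spec\cO_K[T]$, and $Q$ and $Q_0$ have the same pull-back to $P_0^{(r)}$. The pull-back of $Q^{(r)}$ is \'etale near the closed fiber, so there it is the normalization considered in \ref{defrsw}. Thus $\theta(\gamma)$ is the pull-back of $\psi$ by the linear map $(d\bar c_j)_j\colon\Theta_{\bar F}\to\A^N_{\bar F}$. Here $\psi$ is formed over the completed maximal unramified extension of $K$, which does not change $V$.

Let $v\in\Theta(F)$. The derivation $\partial=v\circ d$ of $F$ extends to the separable closure. Restricting to the line through $v$ and applying Proposition \ref{main}.2, we get
$$\theta(\langle\gamma,v\rangle T_1)=\theta(\langle\alpha,v\rangle T_1)\quad\text{in }H^1(\bar F[T]).$$
A non-zero linear polynomial is not of the form $h^p-h$. So $\langle\gamma,v\rangle=\langle\alpha,v\rangle$ for all $v$, and $\gamma=\alpha$. \qed
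\end{para}

\end{document}
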